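# Sobolev spaces and sharp phase space bounds for the Segal–Bargmann transform on compact homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be any compact normal homogeneous space. We show that, for every real $s$, the Segal–Bargmann transform maps $H^s(X)$ onto a Bergman space with an explicit positive weight. We determine the exact pointwise growth of transforms of $W^{s,p}$ functions and the exact loss of derivatives in the converse for $H^s$. We also prove an asymptotically exact phase space bound and the boundedness of the Bergman projection on $L^p$ for $1\le p\le\infty$. These results extend and sharpen Thangavelu's theorems for symmetric spaces, and answer questions of Thangavelu and of Hall.

## 1. Introduction

Let $U$ be a compact connected Lie group with a bi-invariant metric, and let $K$ be any closed subgroup. Write $\mathfrak u=\mathfrak k\oplus\mathfrak p$ orthogonally. Give $X=U/K$ the quotient (normal) metric, and assume $n=\dim X\ge1$. Examples include compact groups, symmetric spaces of compact type, flag manifolds and Stiefel manifolds.

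Put $G=U_{\mathbb C}$ and $X_{\mathbb C}=G/K_{\mathbb C}$. By Mostow [Mo], the map $(u,Y,V)\mapsto ue^{iY}e^{iV}$ is a diffeomorphism $U\times\mathfrak p\times\mathfrak k\to G$. Thus $z=ue^{iY}K_{\mathbb C}$ identifies $X_{\mathbb C}$ with $TX=U\times_K\mathfrak p$. Let $d\mu=du\,dY/\operatorname{vol}K$ be Liouville measure. The measures on $U$, $K$ and $X$ are the Riemannian ones.

For $t>0$, the Segal–Bargmann transform $C_tf$ is the holomorphic extension of $e^{t\Delta/2}f$ to $X_{\mathbb C}$.

### Previous results

* Hall [H1] proved that $C_t$ is unitary from $L^2(X)$ onto the holomorphic functions in $L^2(W_t\,d\mu)$. Here $W_t$ is obtained by integrating a heat kernel on $G$ over the cosets of $K_{\mathbb C}$. For symmetric $X$, Stenzel [S] expressed $W_t$ through the heat kernel of the noncompact dual.
* For groups, Hall [H2] proved the phase space bound $|C_tf|^2W_t\le a_t(2\pi t)^{-n}\|f\|_2^2$, with $a_t\to1$ as $t\to0$. Its extension to symmetric spaces is Open Problem 6 of [H3].
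* For groups, Hall and Lewkeeratiyutkul [HL] identified $C_tH^{2m}$, $m\in\mathbb N$, as a weighted Bergman space and proved pointwise bounds.
* For symmetric spaces, Thangavelu [T1] identified $C_tH^s$ as a weighted Bergman space for $s\in\mathbb N$ and for $s<0$. His weights are time derivatives or fractional integrals of the dual heat kernel. He also proved a pointwise bound for integer $s$, and a converse that loses more than $n+1$ derivatives.
* For groups and fractional $s>0$, Thangavelu [T2] described $C_tH^s$ by a condition on derivatives of the holomorphic function. He left open whether it is a weighted Bergman space.

### New results

For $Y\in\mathfrak u$, the operator $A_Y=i\operatorname{ad}Y$ is Hermitian on $\mathfrak g=\mathfrak u_{\mathbb C}$. Let $h(x)=x\coth x$. Then $H_Y=h(A_Y)$ preserves $\mathfrak u$, and $H_Y\ge I$. For a subspace $\mathfrak l\subset\mathfrak u$, let $D_{\mathfrak l}(Y)$ be the square root of the determinant of the compression of $H_Y$ to $\mathfrak l$. Define
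$$\Phi(Y)=\det\Big(\frac{A_Y}{\sinh A_Y}\Big)^{1/2},\qquad j=\frac{D_{\mathfrak k}}{\Phi},\qquad v=\frac{D_{\mathfrak k}}{D_{\mathfrak u}},\qquad \omega_t(Y)=\frac{j(Y)\,e^{-|Y|^2/t}}{(\pi t)^{n/2}}.$$
For a symmetric space with restricted roots $\alpha$ of multiplicity $m_\alpha$,
$$j(Y)=\prod_{\alpha>0}\Big(\frac{\sinh2\alpha(Y)}{2\alpha(Y)}\Big)^{m_\alpha/2},\qquad D_{\mathfrak k}(Y)=v(Y)^{-1}\asymp\prod_{\alpha>0}(1+|\alpha(Y)|)^{m_\alpha/2}.$$

Call $w:[0,\infty)\to(0,\infty)$ *admissible* if $\log w$ is Lipschitz. Let $H^w(X)$ consist of the formal Peter–Weyl series $f=\sum f_\lambda$ on $X$, where $-\Delta f_\lambda=c_\lambda f_\lambda$, such that
$$\|f\|_{H^w}^2=\sum_\lambda w(\sqrt{c_\lambda})^2\|f_\lambda\|_2^2<\infty.$$
The choice $w(x)=\langle x\rangle^s=(1+x^2)^{s/2}$ gives $H^s(X)$. Put $W^{s,p}(X)=(1-\Delta)^{-s/2}L^p(X)$.

Let $L^p_w$ be the space of functions $F$ on $X_{\mathbb C}$ with $F\,w(|Y|/t)\,\omega_t^{1/2}\in L^p(\mu)$. Let $\mathcal F^p_w$ be its closed subspace of holomorphic functions.

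**Theorem A.** *For every $t>0$ and every admissible $w$, $C_t$ is an isomorphism of $H^w(X)$ onto $\mathcal F^2_w$. In particular, for every real $s$, $C_tH^s(X)$ is the space of holomorphic $F$ for which the following integral is finite, and*
$$\|C_t^{-1}F\|_{H^s}^2\asymp\int_{X_{\mathbb C}}|F|^2\,\langle Y\rangle^{2s}\,j(Y)\,e^{-|Y|^2/t}\,d\mu .$$

**Theorem B.** *Let $R_t(z)=\sup\{|C_tf(z)|^2:\|f\|_2\le1\}$. For every $t>0$ we have $W_t\asymp\omega_t$ and $R_tW_t\asymp1$ on $X_{\mathbb C}$. As $t\to0$, uniformly on all of $X_{\mathbb C}$,*
$$W_t=\omega_t\,(1+O(t)),\qquad R_tW_t=(2\pi t)^{-n}(1+O(t)).$$

**Theorem C.** *Let $t>0$ and $s,\sigma\in\mathbb R$.*

*(i) For $1\le p\le\infty$, uniformly in $z\in X_{\mathbb C}$,*
$$\sup_{\|f\|_{W^{s,p}}\le1}|C_tf(z)|\asymp\langle Y\rangle^{-s}\,v(Y)^{\frac12-\frac1p}\,\omega_t(Y)^{-1/2}.$$

*(ii) The space $C_tH^s(X)$ contains every holomorphic $F$ with $|F|=O(\langle Y\rangle^{-\sigma}\omega_t^{-1/2})$ if and only if $\sigma>s+n/2$.*

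**Theorem D.** *For $t>0$, $1\le p\le\infty$ and admissible $w$, the Bergman projection of $L^2(W_t\,d\mu)$, viewed as an integral operator, is a bounded projection of $L^p_w$ onto $\mathcal F^p_w$.*

Theorem A extends the Bergman space description of [T1] to all real orders and to non-symmetric spaces, with an elementary weight. Taking $K=\{e\}$ answers the question in [T2]. Theorem B solves Hall's problem, without assuming symmetry.

The pointwise bound in [T1, Theorem 4.1] is, in our normalization, $|F|^2\le C\langle Y\rangle^{-2s}\Phi(Y)e^{|Y|^2/t}$. Theorem C(i) divides it by $D_{\mathfrak k}(Y)$ and shows that the result is optimal. On $S^n$ the gain is $\langle Y\rangle^{(n-1)/2}$. To my knowledge, Theorem D and the necessity in Theorem C(ii) are new even for noncommutative groups. Section 8 shows that Theorem A fails for some invariant metrics that are not normal.

For symmetric spaces, $\omega_t$ is the half-form weight discussed in [H4], and the fixed-time estimate $W_t\asymp\omega_t$ also follows from [AO], which we do not use. The first asymptotic formula in Theorem B is a noncompact analogue of a result of Hall and Kirwin [HK].

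A general $X$ has neither a noncompact dual nor the multiplicity-one property. We therefore work on $G$. The main tool is a Gaussian bound for the complexified heat kernel in an anisotropic metric (Proposition 7).

## 2. Uniform estimates on $G$

Constants never depend on the points of $\mathfrak u$ or $G$ involved. Put $N=\dim U$ and $d=\dim K$. Realize $U\subset U(m)$ and $G\subset GL_m(\mathbb C)$, so that $\exp(i\mathfrak u)$ is the set of positive definite matrices in $G$. Write $|\cdot|_2$ for the Hilbert–Schmidt norm, and $Z\cdot Z'$ for the complex bilinear extension of the inner product of $\mathfrak u$.

Fix a maximal abelian subalgebra $\mathfrak t\subset\mathfrak u$, with real roots $\alpha$ and half-sum of positive roots $\rho$. On $\mathfrak t_{\mathbb C}$ we have $\Phi(\zeta)=\prod_{\alpha>0}\alpha(\zeta)/\sinh\alpha(\zeta)$.

The function $h$ is even and satisfies $|h'|\le1$ and $\max(1,|x|)\le h(x)\le1+|x|$. Hence
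$$\sqrt{h(x\pm y)}\le\sqrt{h(x)}+\sqrt{h(y)}.\tag{1}$$
Put $\|Z\|_Y^2=\langle H_YZ,Z\rangle\ge|Z|^2$. A ball of radius $r$ for this norm in a subspace $\mathfrak l$ has volume $\mathrm{const}\cdot r^{\dim\mathfrak l}/D_{\mathfrak l}(Y)$.

Let $\Theta(Y)=\det(\cosh A_Y)^{1/2}$ and $a(Y)=\frac12\operatorname{tr}|A_Y|$. For each fixed $\tau>0$,
$$\Phi=D_{\mathfrak u}/\Theta,\qquad j=\Theta v,\qquad \Theta\asymp e^{a},\qquad D_{\mathfrak l}(\tau Y)\asymp D_{\mathfrak l}(Y).\tag{2}$$
The functions $\log\Phi$, $\log\Theta$ and $a$ are Ad-invariant and Lipschitz.

Call $\zeta=\eta+i\theta$, with $\eta,\theta\in\mathfrak t$, an *exponent* of $g\in G$ if the semisimple part of $g$ is conjugate in $G$ to $e^{2i\zeta}$. Every $g$ has an exponent. The first lemma is a form of Kostant's convexity theorem [Ko].

**Lemma 1.** *Let $\eta+i\theta$ be an exponent of $e^{2iY}u$, where $Y\in\mathfrak u$ and $u\in U$. Then $|\eta|\le|Y|$ for every invariant inner product, and*
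$$\Phi(Y)\le\Phi(\eta)\le\Phi(Y)\exp\big(C\sqrt{|Y|^2-|\eta|^2}\big).$$

*Proof.* We may assume $Y\in\mathfrak t$. In each irreducible representation, the spectral radius of $e^{2iY}u$ is at most the norm of $e^{2iY}$. So the maximum of each integral weight on the Weyl orbit of $\eta$ is at most its maximum on the orbit of $Y$. By homogeneity and density, this holds for all linear forms. Thus $\eta$ lies in the convex hull of the orbit of $Y$.

The first two inequalities follow from convexity of norms and of $-\log\Phi$. Some $Y'$ in the orbit has $\langle Y',\eta\rangle\ge|\eta|^2$, so $|Y'-\eta|^2\le|Y|^2-|\eta|^2$. This gives the last inequality. ∎

For $Y,V\in\mathfrak u$, define $Y_V\in\mathfrak u$ by
$$e^{2iY_V}=e^{iV}e^{2iY}e^{iV},\qquad\text{equivalently}\qquad e^{iY}e^{iV}\in Ue^{iY_V}.$$
Put $q_Y(V)=|Y_V|^2-|Y|^2-2\langle Y,V\rangle$. Part (b) below is a variant of the self-concordance of squared distance, proved by Hirai, Nieuwboer and Walter [HNW].

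**Lemma 2.** *Let $Y,V,Z\in\mathfrak u$.*

*(a) $\frac d{ds}Y_{sV}=H_{Y_{sV}}V$. Moreover $\big||Y_V|-|Y|\big|\le|V|$, and $\log\Phi$ and $\log\Theta$ change by $O(|V|)$ from $Y$ to $Y_V$.*

*(b) $\big|\frac d{ds}\|Z\|_{Y_{sV}}\big|\le C\|V\|_{Y_{sV}}|Z|$. In particular, $\|V\|_{Y_{sV}}=e^{O(|sV|)}\|V\|_Y$.*

*(c) $\max\big(|V|^2,\ c\|V\|_Y^2/(1+|V|)\big)\le q_Y(V)\le e^{C|V|}\|V\|_Y^2$.*

*Proof.* (a) Put $y=iY_{sV}$. Computing $e^{-y}(\frac d{ds}e^{2y})e^{-y}$ in two ways gives
$$\frac{\sinh\operatorname{ad}y}{\operatorname{ad}y}\,y'=\cosh(\operatorname{ad}y)\,iV,$$
which is the stated formula. If $\varphi$ is smooth and invariant, then $\nabla\varphi(Y)$ commutes with $Y$ and so is fixed by $H_Y$. Therefore
$$\tfrac d{ds}\varphi(Y_{sV})=\langle\nabla\varphi(Y_{sV}),V\rangle.\tag{3}$$
Apply this to $\log\Phi$, to $\log\Theta$, and to $(\delta+|Y|^2)^{1/2}$ with $\delta\downarrow0$.

(b) Fix $s$. Let $Z_x,V_x$ be the components of $Z,V$ in the $x$-eigenspace of $A=A_{Y_{sV}}$. The Daleckii–Krein formula [B, Theorem V.3.3] gives
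$$\frac d{ds}\|Z\|_{Y_{sV}}^2=\sum_{x,x'}\frac{h(x)-h(x')}{x-x'}\,\langle A'Z_{x'},Z_x\rangle,$$
where the quotient means $h'(x)$ if $x=x'$. By (a), $A'=i\operatorname{ad}(h(A)V)$. Eigenvalues add under brackets, so each term is at most
$$C\,h(x-x')\,|V_{x-x'}|\,|Z_x|\,|Z_{x'}|$$
in modulus. Apply (1) to one factor $\sqrt{h(x-x')}$. The sum is then at most $C\|V\|_{Y_{sV}}\|Z\|_{Y_{sV}}|Z|$. For the last assertion, take $Z=V$.

(c) By (3) and (a), $q_Y(V)=2\int_0^1(1-s)\|V\|^2_{Y_{sV}}\,ds$. Now use (b) and $H\ge I$. ∎

We shall use functions of $V$ of the form
$$1+\beta(V)+O(|V|^2),\qquad \beta\text{ odd},\quad \beta(V)=O(|V|).\tag{4}$$
They may depend on $Y$, but the constants may not.

**Lemma 3.** *There is $\varepsilon>0$ with the following property. Let $Y,V\in\mathfrak u$, $|V|\le\varepsilon$ and $\iota\in\{1,-i\}$. Then the principal logarithm defines $Y_{\iota V}=\frac1{2i}\log(e^{i\iota V}e^{2iY}e^{i\iota V})\in\mathfrak g$, and*
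$$Y_{\iota V}\cdot Y_{\iota V}=|Y|^2+2\iota\langle Y,V\rangle+\iota^2\,b(V)\|V\|_Y^2,\qquad \Phi(Y_{\iota V})=\tilde b(V)\Phi(Y),$$
*where $b,\tilde b$ have the form (4) and $|b-1|\le\frac12$. The semisimple part of $Y_{\iota V}$ is conjugate to some $\eta+i\theta\in\mathfrak t_{\mathbb C}$ with $|\theta|\le C|V|$.*

*Proof.* First take $|V|=1$ and $s=\sigma+i\tau$ in a small disc $|s|\le r$. The matrix $g(s)=e^{isV}e^{2iY}e^{isV}$ is similar to $e^{iY}e^{2isV}e^{iY}$. The numerical range of the latter, and hence its spectrum, lies in the sector $|\arg z|\le C|\tau|$.

Thus $Y_{sV}=\frac1{2i}\log g(s)$ is holomorphic on a disc whose radius $r$ is independent of $Y$. It belongs to $\mathfrak g$, because it does for real $s$. Its semisimple part is conjugate to some $\zeta=\eta+i\theta$ with $|\theta|\le C|\tau|$. For small $r$, the function $\log\Phi(Z)=-\frac12\operatorname{tr}\log(\sinh A_Z/A_Z)$ is therefore holomorphic along $Z=Y_{sV}$.

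Now $g(s)$ is conjugate to $e^{2iY_{\sigma V}}e^{-2\tau V}$. Lemma 1 gives $\operatorname{Re}\zeta\cdot\zeta\le|\eta|^2\le|Y_{\sigma V}|^2$. Hence
$$\operatorname{Re}\big(Y_{sV}\cdot Y_{sV}-|Y|^2-2s\langle Y,V\rangle\big)\le q_Y(\sigma V)\le C\|V\|_Y^2.$$
Since $\sinh z/z=\frac12\int_{-1}^1e^{xz}dx$, we also have $|\Phi(\zeta)|\ge\Phi(\eta)\ge\Phi(Y_{\sigma V})\ge c\Phi(Y)$. Hence
$$\operatorname{Re}\big(\log\Phi(Y)-\log\Phi(Y_{sV})\big)\le C.$$

Both bracketed functions vanish at $s=0$. By the Borel–Carathéodory inequality, their Taylor coefficients of order $l$ are at most $Cr^{-l}\|V\|_Y^2$ and $Cr^{-l}$ respectively. The first series begins with $\|V\|_Y^2s^2$, by Lemma 2. Replacing $V$ by $-V$ amounts to replacing $s$ by $-s$, so the coefficients of odd order are odd in $V$.

For general $V\ne0$, apply this to $V/|V|$ with $s=\iota|V|$, and take $\varepsilon$ small. ∎

We shall decrease $\varepsilon$ finitely many times without comment.

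**Lemma 4.** *If $b,\tilde b$ have the form (4) and $|b-1|\le\frac12$, then for $0<t\le1$, uniformly in $Y$,*
$$\int_{V\in\mathfrak k,\ |V|\le\varepsilon}\tilde b(V)\,e^{-b(V)\|V\|_Y^2/t}\,dV=\frac{(\pi t)^{d/2}}{D_{\mathfrak k}(Y)}(1+O(t)).$$

*Proof.* With $r=\|V\|_Y\ge|V|$, the integrand equals
$$e^{-r^2/t}\big(1+\tilde\beta(V)-\beta(V)r^2/t\big)+O\big((r^2+r^4/t+r^6/t^2)\,e^{-r^2/2t}\big).$$
The odd terms integrate to zero. Integrate the others in $\|\cdot\|_Y$-orthonormal coordinates. The omitted Gaussian tail lies in $r>\varepsilon$, so it has relative size $O(e^{-\varepsilon^2/2t})$. ∎

## 3. Proof of Theorem A

In polar coordinates $g=ue^{iY}$, $Y\in\mathfrak u$, Haar measure on $G$ is $dg=\Phi(Y)^{-2}du\,dY$ [H2, Lemma 5]. Hall's density is
$$\nu_t(g)=(\pi t)^{-N/2}e^{-t|\rho|^2}\Phi(Y)e^{-|Y|^2/t}.$$
For holomorphic $F$ on $G$, put $I_w(F)=\int_G|F|^2\,w(|Y|/t)^2\,\nu_t\,dg$.

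**Step 1: the spectral side.** Let $F_\lambda$ be the Peter–Weyl components of $F|_U$. Let $\chi_\lambda$ and $d_\lambda$ be the characters and dimensions. By Schur orthogonality, the average of $\int_U|F(ue^{iY})|^2du$ over the adjoint orbit of $Y$ is
$$\sum_\lambda\|F_\lambda\|_{L^2(U)}^2\,\chi_\lambda(e^{2iY})/d_\lambda.$$
We use Kirillov's character formula, as Huebschmann [Hu] did for $w=1$. It says that $\chi_\lambda(e^{2iY})/(d_\lambda\Phi(Y))$ is the average of $e^{2\langle\xi,Y\rangle}$ over an adjoint orbit on which $|\xi|^2=c_\lambda+|\rho|^2$. All terms are nonnegative, and completing the square gives
$$I_w(F)=\sum_\lambda m_\lambda e^{tc_\lambda}\|F_\lambda\|^2_{L^2(U)},\qquad m_\lambda=(\pi t)^{-N/2}\int_{\mathfrak u}w(|Y|/t)^2e^{-|Y-t\xi|^2/t}\,dY.\tag{5}$$
We have $w(|Y|/t)=w(|\xi|)e^{O(|Y-t\xi|/t)}$ and $0\le|\xi|-\sqrt{c_\lambda}\le|\rho|$. Hence $m_\lambda\asymp w(\sqrt{c_\lambda})^2$.

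**Step 2: descent to $X_{\mathbb C}$.** The groups $G$ and $K_{\mathbb C}$ are unimodular. So $dg$ decomposes into an invariant measure on $X_{\mathbb C}$ and Haar measure on $K_{\mathbb C}$. In Mostow coordinates this reads
$$dg=J(Y)\,\Phi_K(V)^{-2}\,du\,dY\,dV$$
for some function $J$, where $\Phi_K$ is the function $\Phi$ of the algebra $\mathfrak k$.

To find $J$, compare with polar coordinates at $V=0$. The change of coordinates is $(u,Y,V)\mapsto(u\,u_1(Y,V),Y_V)$, with $u_1(Y,V)\in U$. By Lemma 2(a), the differential of $(Y,V)\mapsto Y_V$ at $V=0$ is $(\dot Y,\dot V)\mapsto\dot Y+H_Y\dot V$. Its determinant is $D_{\mathfrak k}(Y)^2$. Thus $J=D_{\mathfrak k}^2/\Phi^2=j^2$.

Since $\mathfrak p\perp\mathfrak k$, we have $|Y_V|^2=|Y|^2+q_Y(V)$. For right $K_{\mathbb C}$-invariant $F$ it follows that $I_w(F)=\operatorname{vol}K\int|F|^2W_{t,w}\,d\mu$, where
$$\frac{W_{t,w}(Y)}{\omega_t(Y)}=\frac{e^{-t|\rho|^2}D_{\mathfrak k}(Y)}{(\pi t)^{d/2}}\int_{\mathfrak k}w(|Y_V|/t)^2\,\frac{\Phi(Y_V)}{\Phi(Y)\Phi_K(V)^2}\,e^{-q_Y(V)/t}\,dV.\tag{6}$$
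Hall's weight is $W_t=W_{t,1}$.

**Step 3: the weight.** Fix $t$. By Lemma 2(a), the integrand in (6) is $w(|Y|/t)^2e^{O(|V|)}e^{-q_Y(V)/t}$.

For $|V|\le\varepsilon$ we have $q_Y(V)\asymp\|V\|_Y^2$, and this region contains the ball $\|V\|_Y\le\varepsilon$. Its contribution is therefore comparable to $w(|Y|/t)^2/D_{\mathfrak k}(Y)$.

For $|V|>\varepsilon$, Lemma 2(c) gives
$$q_Y(V)\ge c\,(1+|V|^2+\|V\|_Y).\tag{7}$$
So this region contributes at most $Cw(|Y|/t)^2/D_{\mathfrak k}(Y)$. Hence $W_{t,w}\asymp w(|Y|/t)^2\omega_t$.

Together with (5), this shows that for every holomorphic $F$ on $X_{\mathbb C}$,
$$\|F\|_{L^2_w}^2\asymp\sum_\lambda w(\sqrt{c_\lambda})^2e^{tc_\lambda}\|F_\lambda\|^2_{L^2(X)},\tag{8}$$
with both sides possibly infinite.

If $f\in H^w$, then $\sum e^{-tc_\lambda/2}f_\lambda$ converges locally uniformly on $G$, because $|f_\lambda(ue^{iY})|\le Cd_\lambda e^{|\lambda||Y|}\|f_\lambda\|_2$. Its sum $C_tf$ is right $K_{\mathbb C}$-invariant, and (8) gives the norm equivalence. Conversely, if $F\in\mathcal F^2_w$, then $f=\sum e^{tc_\lambda/2}F_\lambda$ belongs to $H^w$ and $C_tf=F$. ∎

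The proof also shows that $C_t$ is exactly unitary if one uses the positive weight $W_{t,w}$ and the equivalent norm $(\sum m_\lambda\|f_\lambda\|_2^2)^{1/2}$.

For $w=1$ and $t\le1$, apply Lemmas 3 and 4 to the part $|V|\le\varepsilon$ of (6). By (7), the remaining part is $O(e^{-c/t})$. Thus
$$W_t=\omega_t(1+O(t))\quad\text{uniformly in }Y.\tag{9}$$

## 4. A Gaussian bound for the complexified heat kernel

Let $\gamma_t$ be the convolution kernel of $e^{t\Delta/2}$ on $U$, continued holomorphically to $G$. It is a class function, so $\gamma_t(g)=\gamma_t(e^{2i\zeta})$ for every exponent $\zeta$ of $g$. In this section, constants are uniform for $0<t\le T$, where $T$ is arbitrary.

Put $\Gamma=\{\ell\in\mathfrak t:e^{2\ell}=I\}$ and $\kappa_t=(4\pi t)^{-N/2}e^{t|\rho|^2}$. The Poisson summation formula for the heat kernel [U, H2] states that, wherever no denominator vanishes,
$$\gamma_{2t}(e^{2i\zeta})=\kappa_t\sum_{\ell\in\Gamma}\Phi(\zeta+i\ell)\,e^{(\zeta+i\ell)\cdot(\zeta+i\ell)/t}.\tag{10}$$
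Call $\zeta=\eta+i\theta$ *reduced* if $|\theta|\le|\theta+\ell|$ for all $\ell\in\Gamma$. Every $g$ has a reduced exponent, and the corresponding $\theta$ lie in a bounded set.

**Lemma 5.** *There is $\varepsilon_0>0$ such that*
$$\gamma_{2t}(e^{2i\zeta})=\kappa_t\Phi(\zeta)e^{\zeta\cdot\zeta/t}\big(1+O(e^{-c/t})\big)\qquad\text{if }|\theta|\le\varepsilon_0.$$
*For every reduced $\zeta$,*
$$|\gamma_{2t}(e^{2i\zeta})|\le C\kappa_t\Phi(\eta)\,e^{(|\eta|^2-|\theta|^2/2)/t}.$$

*Proof.* Choose $\varepsilon_0$ so that $8\varepsilon_0\le|\ell|$ for all nonzero $\ell\in\Gamma$, and $|\alpha(\theta)|\le1$ whenever $|\theta|\le2\varepsilon_0$. Choose $R$ with $|\theta|+\varepsilon_0\le R/4$ for all reduced $\zeta$. Put $\delta=\min(\varepsilon_0,\varepsilon_0^2/(4R))$, and fix a regular unit vector $\xi\in\mathfrak t$.

The function $\Psi(\zeta)=\kappa_t^{-1}e^{-\zeta\cdot\zeta/t}\gamma_{2t}(e^{2i\zeta})$ is entire. Only a bounded number of points $z$ with $|z|\le2\delta$ satisfy $\alpha(\zeta+z\xi)\in i\pi\mathbb Z$ for some root. So some circle $|z|=r\le\delta$ stays a fixed distance from all of them. On that circle $|\sinh\alpha(\zeta+z\xi)|\ge ce^{|\alpha(\eta)|}$. Since $\alpha(\Gamma)\subset\pi\mathbb Z$, the $\ell$-th term of $\Psi(\zeta+z\xi)$ given by (10) is bounded there by
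$$C(1+|\ell|)^N\Phi(\eta)e^{-e_\ell/t},\qquad e_\ell=|\ell|^2+2\langle\theta,\ell\rangle-2\delta|\ell|.$$

If $|\theta|\le\varepsilon_0$, then $e_\ell\ge|\ell|^2/2$. Also $\Phi$ is holomorphic on the disc, and $|\Phi(\zeta)|\asymp\Phi(\eta)$. The maximum principle for $\Psi-\Phi$ gives the first assertion, and hence the second in this case.

If $|\theta|>\varepsilon_0$, then $e_\ell\ge|\ell|^2/2$ for $|\ell|>R$. For $|\ell|\le R$, reducedness gives $e_\ell\ge-2\delta R\ge-|\theta|^2/2$. The maximum principle for $\Psi$ gives the second assertion. ∎

In an orthonormal basis in which $iY=\operatorname{diag}(y_1,\dots,y_m)$, define a norm on matrices by
$$[M]_Y^2=\sum_{k,l}h(y_k-y_l)|M_{kl}|^2.$$
Then $[M^*]_Y=[M]_Y\ge|M|_2$, and (1) gives
$$[MM']_Y\le[M]_Y|M'|_2+|M|_2[M']_Y.\tag{11}$$
Decomposing $V\in\mathfrak u$ into eigenvectors of $A_Y$ shows that $[V]_Y\asymp\|V\|_Y$. By (11), $[V^r]_Y\le r|V|_2^{r-1}[V]_Y$. Therefore
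$$[e^{2V}-I]_Y\asymp\|V\|_Y\qquad(|V|\le\varepsilon).\tag{12}$$

**Lemma 6.** *Let $\eta+i\theta$ be an exponent of $g=e^{2iY}u$, where $u\in U$. Put $E=|Y|^2-|\eta|^2+|\theta|^2$. Then*
$$[u-I]_Y^2\le C(1+E),\qquad |u-I|_2\le CE^{1/4}.$$

*Proof.* Write $2iY=\operatorname{diag}(x_1\ge\dots\ge x_m)$. Let $x_k'+i\vartheta_k$ be the eigenvalues of $2i(\eta+i\theta)$, with $x_1'\ge\dots\ge x_m'$. Put $E_0=|x|^2-|x'|^2+|\vartheta|^2$. Lemma 1, applied to the invariant positive form $|\cdot|^2-c|\cdot|_2^2$ with small $c$, gives $E_0\le CE$.

Let $S_r=\sum_{k\le r}(x_k-x_k')$. Comparing the norm and spectral radius of $\Lambda^rg$ gives $S_r\ge0$ and $S_m=0$. Summation by parts then gives $\langle x-x',x'\rangle\ge0$, and hence
$$|x-x'|^2\le\langle x-x',x\rangle=\sum_{r<m}(x_r-x_{r+1})S_r\le E_0.\tag{13}$$

*First estimate.* Suppose that $x_r-x_{r+1}\ge1$. On $\Lambda^r\mathbb C^m$, put
$$\mathbf e=e_1\wedge\dots\wedge e_r,\qquad \tilde u=\Lambda^ru,\qquad M=e^{-(x_1+\dots+x_r)}\Lambda^re^{2iY}.$$
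The Hermitian operator $M$ fixes $\mathbf e$ and has norm at most $e^{-1}$ on $\mathbf e^\perp$. The operator $\tilde uM$ has an eigenvalue $\beta$ of modulus $e^{-S_r}$. Let $\xi=\xi_0\mathbf e+\xi'$ be a unit eigenvector, with $\xi'\perp\mathbf e$. Then
$$e^{-2S_r}=|M\xi|^2\le1-\tfrac12|\xi'|^2,$$
so $|\xi'|^2\le4S_r$.

Let $\delta=\operatorname{dist}(\tilde u\mathbf e,\mathbb C\mathbf e)\le1$. The identity $\xi_0\tilde u\mathbf e=\beta\xi_0\mathbf e+\beta\xi'-\tilde uM\xi'$ gives $|\xi_0|\delta\le2|\xi'|$. Thus $\delta^2\le5|\xi'|^2\le20S_r$.

On the other hand, $1-\delta^2$ is the squared modulus of the leading $r\times r$ minor of $u$. By Hadamard's inequality, $|u_{kl}|^2$ and $|u_{lk}|^2$ are at most $\delta^2\le20S_r$ whenever $k\le r<l$.

Now write $|x_k-x_l|$ as a sum of consecutive gaps. Bound the gaps smaller than $1$ trivially, and use (13) for the others. This gives $|x_k-x_l||u_{kl}|^2\le m+20E_0$, which proves the first estimate.

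*Second estimate.* We may assume $E_0\le1$. In an orthonormal Schur basis, $g=QB$, where $Q=\operatorname{diag}(e^{x_k'})$ and $B$ is upper triangular with diagonal entries $e^{i\vartheta_k}$.

For $l\ge r$, the minor of $g$ with rows $1,\dots,r$ and columns $1,\dots,r-1,l$ has modulus $e^{x_1'+\dots+x_r'}|B_{rl}|$. These minors lie in one row of $\Lambda^rg$, so $\sum_{l\ge r}|B_{rl}|^2\le e^{2S_r}$. By (13), $S_r\le\sqrt{mE_0}$. Hence $|B-I|_2\le CE_0^{1/4}$. As $|\det B|=1$, also $|B^{-1}-I|_2\le CE_0^{1/4}$.

We finish with a perturbation argument for the polar factor, as in [Li]. Put $P=e^{2iY}$. From $Pu=QB$ and its adjoint,
$$P(u-I)+(u-I)Q=P\,u(I-B^{-1})+u(I-B^*)\,Q.$$
Take matrix entries between an orthonormal eigenbasis of $P$ on the left and one of $Q$ on the right. Each entry of $u-I$ is then a convex combination of the corresponding entries of $u(I-B^{-1})$ and $u(I-B^*)$. Hence $|u-I|_2\le|I-B^{-1}|_2+|I-B|_2$. ∎

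**Proposition 7.** *For all $Y\in\mathfrak u$, $u\in U$ and $0<t\le T$,*
$$|\gamma_{2t}(e^{2iY}u)|\le C\kappa_t\Phi(Y)e^{|Y|^2/t}\exp\big(-c\,[u-I]_Y^2/t\big).\tag{14}$$
*For each closed subgroup $L\subset U$ with Lie algebra $\mathfrak l$, and each $c>0$,*
$$\int_L\exp\big(-c\,[lu-I]_Y^2/t\big)\,dl\le C\,t^{\dim L/2}/D_{\mathfrak l}(Y).\tag{15}$$

*Proof.* For $|V|\le\varepsilon$, Lemmas 3 and 5 give
$$\gamma_{2t}(e^{2iY}e^{2V})=\kappa_t\Phi(Y)e^{|Y|^2/t}\,\tilde b(V)\,e^{-(2i\langle Y,V\rangle+b(V)\|V\|_Y^2)/t}\big(1+O(e^{-c/t})\big).\tag{16}$$
With (12), this proves (14) for $u=e^{2V}$.

All other $u$ satisfy $|u-I|_2\ge c$. Take a reduced exponent of $e^{2iY}u$. Lemma 6 gives $E\ge c$, and then $[u-I]_Y^2\le CE$. By Lemmas 5 and 1,
$$|\gamma_{2t}(e^{2iY}u)|\le C\kappa_t\Phi(Y)e^{|Y|^2/t}e^{C\sqrt E-E/2t}.$$
This proves (14).

For (15), cover $L$ by finitely many sets $\Omega$, independent of $Y$, with $\Omega\Omega^{-1}\subset\{e^{2V}:V\in\mathfrak l,\ |V|\le\varepsilon\}$. Suppose that $l,l_0\in\Omega$ satisfy $[lu-I]_Y\le r$ and $[l_0u-I]_Y\le r$. Since $ll_0^{-1}=(lu)(l_0u)^*$, (11) gives $[ll_0^{-1}-I]_Y\le Cr$. By (12), $l=e^{2V}l_0$ with $\|V\|_Y\le Cr$. Hence, for all $r>0$,
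$$\operatorname{vol}\{l\in L:[lu-I]_Y\le r\}\le Cr^{\dim L}/D_{\mathfrak l}(Y).$$
Integrating over the level sets gives (15). ∎

## 5. Proof of Theorem B

For $g\in G$, put $\psi_{t,g}(xK)=\int_K\gamma_t(gkx^{-1})\,dk$. Then $C_tf(gK_{\mathbb C})=\int_X\psi_{t,g}f$. By the semigroup law and analytic continuation, the reproducing kernel of $C_tL^2(X)$ is
$$\mathcal K(gK_{\mathbb C},g'K_{\mathbb C})=\int_X\psi_{t,g}\overline{\psi_{t,g'}}=\int_K\gamma_{2t}(gk\,g'^*)\,dk.\tag{17}$$
In particular, $R_t(z)$ depends only on $Y\in\mathfrak p$:
$$R_t(Y)=\|\psi_{t,g}\|_2^2=\int_K\gamma_{2t}(e^{2iY}k)\,dk.$$
Proposition 7 gives $R_t\le C/\omega_t$ for every fixed $t$.

**Small $t$.** Near the identity, write $k=e^{2V}$ with $V\in\mathfrak k$ and $|V|\le\varepsilon$. Then $dk=2^d(1+O(|V|^2))\,dV$. Since $\langle Y,V\rangle=0$, Lemma 4 applies to (16). On the rest of $K$ we have $[k-I]_Y\ge c$, so (14) and (15) give a contribution of relative size $O(e^{-c/t})$. Therefore
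$$R_t(Y)=(4\pi t)^{-n/2}\,j(Y)^{-1}e^{|Y|^2/t}\,(1+O(t)).\tag{18}$$
Together with (9), this proves the asymptotic assertions.

**The lower bound for all $t$.** For $\xi\in\mathfrak p$, the character expansion gives
$$R_t(t\xi)=\frac{\operatorname{vol}K}{\operatorname{vol}U}\sum_\lambda d_\lambda e^{-tc_\lambda}\operatorname{tr}\big(\pi_\lambda(e^{2it\xi})P_\lambda\big),$$
where $P_\lambda$ is the orthogonal projection onto the $K$-fixed vectors of $\pi_\lambda$. Diagonalizing $i\,d\pi_\lambda(\xi)$ writes this as a sum of real exponentials in $t$ with nonnegative coefficients. Hence
$$\phi_\xi(t)=\log\big(R_t(t\xi)\,e^{-t|\xi|^2+ta(\xi)}\,v(\xi)\big)$$
is convex in $t$.

Given $t$, choose $t_0<t$ so small that the error in (18) is at most $\frac12$ at both $t_0$ and $t_0/2$. By (2), $\phi_\xi(t_0)$ and $\phi_\xi(t_0/2)$ are bounded uniformly in $\xi$. Convexity gives $\phi_\xi(t)\ge-C$. By (2) again, this says $R_t\ge c/\omega_t$. Since $W_t\asymp\omega_t$ by Section 3, the proof is complete. ∎

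## 6. Proof of Theorem C(i)

Let $p'$ be the conjugate exponent. The supremum in the theorem equals $\|(1-\Delta)^{-s/2}\psi_{t,g}\|_{p'}$. For all $Y\in\mathfrak u$, put
$$\mathcal M_p(\tau,Y)=e^{|Y|^2/2\tau-a(Y)/2}\,v(Y)^{-1/p}.$$
By (2), $\mathcal M_p(t,Y)\asymp v^{1/2-1/p}\omega_t^{-1/2}$.

Let $g=ue^{iY}$ with $Y\in\mathfrak u$, and let $t\le\tau\le t+2$. Apply Proposition 7 to $(\tau/2,Y/2)$, noting that $\Phi(Y/2)\asymp D_{\mathfrak u}(Y)e^{-a(Y)/2}$. The choice $L=U$ bounds $\|\psi_{\tau,g}\|_1$, and $L=K$ bounds $\|\psi_{\tau,g}\|_\infty$. Hölder's inequality then gives
$$\|\psi_{\tau,g}\|_{p'}\le C\mathcal M_p(\tau,Y).\tag{19}$$

Next let $Z\in\mathfrak g$ with $|Z|\le\langle Y\rangle^{-1}$. Write $e^Z=e^{iV}u'$ with $|V|+|u'-I|_2\le C|Z|$. Then $ge^Z\in Ue^{iY'}$, where $Y'=\operatorname{Ad}(u')^{-1}Y_V$. Lemma 2(a) gives $|Y'|^2\le|Y|^2+C$ and $|Y'-Y|\le C$. By the Daleckii–Krein formula, $H_{Y'}-H_Y$ is bounded. Both operators are at least $I$, so they are comparable and $v(Y')\asymp v(Y)$. Thus $\mathcal M_p(\tau,Y')\le C\mathcal M_p(\tau,Y)$.

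Applying $\Delta$ to $\psi_{\tau,g}$ is the same as applying the Casimir operator in $g$. Cauchy's estimates for the holomorphic map $Z\mapsto\psi_{\tau,ge^Z}\in L^{p'}$, together with (19), therefore give
$$\|(1-\Delta)^l\psi_{\tau,g}\|_{p'}\le C_l\langle Y\rangle^{2l}\mathcal M_p(\tau,Y)\qquad(l\in\mathbb N).$$

Write $s=2\beta-2l$ with $\beta>0$ and $l\in\mathbb N$. Then
$$(1-\Delta)^{-s/2}\psi_{t,g}=\frac1{\Gamma(\beta)}\int_0^\infty r^{\beta-1}e^{-r}(1-\Delta)^l\psi_{t+2r,g}\,dr.$$
For $r\le1$, use the preceding bound. For $r>1$, use its value at $r=1$ and contractivity of the heat semigroup. This gives
$$\|(1-\Delta)^{-s/2}\psi_{t,g}\|_{p'}\le C\langle Y\rangle^{2l}\mathcal M_p(t,Y)\int_0^\infty r^{\beta-1}e^{-r-c|Y|^2\min(r,1)}dr\le C\langle Y\rangle^{-s}\mathcal M_p(t,Y).$$

For the lower bound, let $Y\in\mathfrak p$. Theorem B and Hölder's inequality give
$$\mathcal M_p(t,Y)\,\mathcal M_{p'}(t,Y)\asymp\|\psi_{t,g}\|_2^2\le\|(1-\Delta)^{-s/2}\psi_{t,g}\|_{p'}\,\|(1-\Delta)^{s/2}\psi_{t,g}\|_p.$$
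By the upper bound just proved, the last factor is at most $C\langle Y\rangle^s\mathcal M_{p'}(t,Y)$. ∎

## 7. Proofs of Theorems D and C(ii)

Fix $t$, and put $\widetilde{\mathcal K}(z,z')=|\mathcal K(z,z')|\,\omega_t(Y)^{1/2}\omega_t(Y')^{1/2}$. This kernel is symmetric. It is bounded, by Cauchy–Schwarz and Theorem B.

**Proposition 8.** *For every $B\ge0$,*
$$\sup_z\int\widetilde{\mathcal K}(z,z')\,e^{B\,||Y|-|Y'||}\,d\mu(z')<\infty.$$

*Proof.* Insert (17), write $ke^{iY'}=e^{i\operatorname{Ad}(k)Y'}k$, and change variables. The integral is at most $\int_{\mathfrak p}\mathcal I(Y')\,dY'$, where
$$\mathcal I(Y')=\omega_t(Y)^{1/2}\omega_t(Y')^{1/2}e^{B||Y|-|Y'||}\int_U|\gamma_{2t}(e^{iY}e^{iY'}u)|\,du.$$

Define $V\in\mathfrak u$ by
$$e^{2iV}=e^{-iY}\big(e^{iY}e^{2iY'}e^{iY}\big)^{1/2}e^{-iY},$$
and put $M=Y_V$. Then $Y=M_{-V}$ and $Y'=M_V$. Moreover
$$e^{iY}e^{iY'}=(e^{iY}e^{iV})(e^{iY'}e^{-iV})^*\in Ue^{2iM}U.$$
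By Proposition 7 and (2), the integral over $U$ is at most $Ce^{|M|^2/t}/\Theta(M)$. Put
$$Q=\tfrac12(|Y|^2+|Y'|^2)-|M|^2=\tfrac12\big(q_M(V)+q_M(-V)\big).$$
Since $j=\Theta v$, Lemma 2(a) gives
$$\mathcal I(Y')\le Ce^{C|V|}e^{-Q/t}\,v(Y)^{1/2}v(Y')^{1/2}.$$

Let $\Lambda$ denote quantities of the form $Ce^{C\sqrt Q}$. Lemma 2(c) gives $|V|\le\sqrt Q$ and $\|V\|_M\le\Lambda$. By Lemma 2(b), $\|V\|_{M_{sV}}\le\Lambda$ for $|s|\le1$. A second application of Lemma 2(b) shows that the norms $\|\cdot\|_{M_{sV}}$, $|s|\le1$, are mutually comparable within a factor $\Lambda$. In particular $v(Y')\le\Lambda v(Y)$. Also, for $Z\in\mathfrak u$,
$$|\langle Y'-Y,Z\rangle|=\Big|\int_{-1}^1\langle H_{M_{sV}}V,Z\rangle\,ds\Big|\le\Lambda\|Z\|_Y.$$
Thus $|H_Y^{-1/2}(Y'-Y)|\le\Lambda$. Every quantity $\Lambda e^{-Q/t}$ is bounded, so
$$\mathcal I(Y')\le C\,v(Y)\big(1+|H_Y^{-1/2}(Y'-Y)|\big)^{-n-1}.$$

By Jacobi's identity for complementary minors, the compression of $H_Y^{-1}$ to $\mathfrak p$ has determinant $D_{\mathfrak k}^2/D_{\mathfrak u}^2=v(Y)^2$. The integral of the right side over $\mathfrak p$ is therefore a constant independent of $Y$. ∎

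**Proof of Theorem D.** The projection is $\mathcal PF(z)=\int\mathcal K(z,z')F(z')W_t(z')\,d\mu(z')$. We have $W_t\asymp\omega_t$, and $w(|Y|/t)/w(|Y'|/t)\le e^{B||Y|-|Y'||}$ for some $B$. Proposition 8 and Schur's test show that $\mathcal P$ is bounded on $L^p_w$.

For $z$ in a compact set, (14), (17) and Lemma 2(a) give $|\mathcal K(z,z')|\le Ce^{(|Y'|+C)^2/4t}$. Since $\omega_t(Y')^{1/2}\le Ce^{-|Y'|^2/2t+C|Y'|}$, the integrand defining $\mathcal PF$ has an integrable majorant, locally uniformly in $z$. So $\mathcal PF$ is holomorphic.

Finally, let $F\in\mathcal F^p_w$. By Fubini's theorem, $\mathcal P$ commutes with the isotypic projections for the left action of $U$. Each isotypic component of $F$ is a finite sum of matrix coefficients, so it lies in $C_tL^2(X)$ and is fixed by $\mathcal P$. Thus $\mathcal PF$ and $F$ have the same components, and they are equal. ∎

**Proof of Theorem C(ii).** Write a subscript $\sigma$ for the weight $\langle x\rangle^\sigma$. By Theorem A, we must decide when $\mathcal F^\infty_\sigma\subset\mathcal F^2_s$. If $\sigma>s+n/2$, this follows by integration.

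Conversely, suppose the inclusion holds. It is bounded by the closed graph theorem. By Theorems C(i), D and A, the composition
$$H^\sigma\xrightarrow{\ C_t\ }L^\infty_\sigma\xrightarrow{\ \mathcal P\ }\mathcal F^\infty_\sigma\hookrightarrow\mathcal F^2_s\xrightarrow{\ C_t^{-1}\ }H^s$$
consists of bounded maps and sends $f$ to $f$. By Grothendieck's theorem, an operator between Hilbert spaces that factors through an $L^\infty$ space is Hilbert–Schmidt [DJT, Chapters 3–4]. Hence $(1-\Delta)^{s-\sigma}$ has finite trace on $L^2(X)$. By Weyl's law, $\sigma-s>n/2$. ∎

## 8. Two complements

**Gevrey and analytic classes.** Since $\widetilde{\mathcal K}$ is bounded, Proposition 8 also holds for $\widetilde{\mathcal K}^2$. The reproducing formula and Cauchy–Schwarz then give $\mathcal F^2_w\subset\mathcal F^\infty_w$. Thus, for every admissible $w$,
$$\mathcal F^\infty_{\langle x\rangle^nw}\subset C_tH^w(X)\subset\mathcal F^\infty_w.$$

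Consequently, a holomorphic $F$ is the transform of a smooth function exactly when $|F|\omega_t^{1/2}$ decays faster than every power of $|Y|$. It is the transform of a distribution exactly when $|F|\omega_t^{1/2}$ grows at most polynomially. This extends [T1, Theorems 4.3 and 4.4] to all $X$.

The Gevrey class of order $r\ge1$ is the union of the spaces $H^w$ with $w(x)=\exp(b\langle x\rangle^{1/r})$, $b>0$ [DR]. Its image therefore consists of the holomorphic $F$ satisfying
$$|F|\le C\,\omega_t^{-1/2}e^{-b|Y|^{1/r}}\quad\text{for some }b,C>0.$$
The case $r=1$ describes the real analytic functions.

**Theorem A fails for general invariant metrics.** On $SU(2)$, take the standard quaternion basis $E_1,E_2,E_3$, with $E_3=\operatorname{diag}(i,-i)$. For $0<\delta<1$, consider the left-invariant Berger metric with Laplacian $E_1^2+E_2^2+(1-\delta)E_3^2$. We claim that no positive measure $\mathfrak m$ on $SL_2(\mathbb C)$ satisfies $\|f\|_{H^s}^2\asymp\int|C_tf|^2d\mathfrak m$.

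Let $(z_1,z_2)$ be the first row of a matrix. The function $z_1^kz_2^l$ is an eigenfunction of $-\Delta$ with eigenvalue $(k+l)(k+l+2)-\delta(k-l)^2$, and its $L^2$ norm is $e^{O(k+l)}$. Such a measure would therefore satisfy
$$\int|z_1^kz_2^l|^2\,d\mathfrak m=\exp\big(t(k+l)^2-t\delta(k-l)^2+O(k+l)\big).$$
Cauchy–Schwarz bounds the integral for $(l,l)$ by the geometric mean of those for $(2l,0)$ and $(0,2l)$. This gives $4tl^2\le4t(1-\delta)l^2+O(l)$, which is false for large $l$.
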